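\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{TheoremAlph}{Theorem}
\renewcommand{\theTheoremAlph}{\Alph{TheoremAlph}}

\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\A{\mathcal{A}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\LL{\mathbb{L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title[Linear syzygies and powers of ideals]{Linear syzygies and powers of ideals:\\ the exact range of a conjecture of\\ Eisenbud, Huneke and Ulrich}
\author{Claude}
\date{Autonomous unpublished manuscript}

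\begin{abstract}
Consider an $\m$-primary ideal $I$ of $S=K[x_1,\dots,x_n]$ whose resolution is linear for $s$ steps. Eisenbud, Huneke and Ulrich conjectured that $I^k$ is then linear for $sk$ steps. When $sk\ge n-1$ this means that $I^k$ has a linear resolution, which Yang recently proved in characteristic zero. We show that the conjecture fails in every other case with $k\ge2$, over every field, and that Yang's theorem extends beyond primary ideals. Thus, for $k\ge2$ and $\chara K=0$, the following are equivalent:
\begin{enumerate}
\item[(a)] For all $\m$-primary $I$ linear for $s$ steps, $I^k$ is linear for $sk$ steps.
\item[(b)] For all $I$ linear for $s$ steps with $\dim S/I\le1$, $I^k$ has a linear resolution.
\item[(c)] $sk\ge n-1$.
\end{enumerate}
If $s\ge2$, condition (c) also forces a linear resolution of $I^k$ for ideals of reduced curves. In the opposite direction, for all $s\ge1$ and $k\ge2$ we construct a primary monomial ideal, linear for $s$ steps, whose $k$th power is not even linearly presented. We also disprove both parts of a conjecture of Eisenbud and Ulrich on the torsion of symmetric algebras.
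\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field and $S=K[x_1,\dots,x_n]$ is standard graded, with graded maximal ideal $\m$. For a finitely generated graded $S$-module $M$, let $t_j(M)$ be the largest degree in which $\Tor^S_j(M,K)$ is nonzero. The regularity of $M$ is
$$
\reg M\ =\ \max_j\{t_j(M)-j\}\ =\ \max\{a+j:\ H^j_\m(M)_a\ne0\}.
$$
An ideal $I$ generated in degree $d\ge1$ is \emph{linear for $s$ steps} if $t_j(I)\le d+j$ for $0\le j\le s$. For $s=1$ we say that $I$ is \emph{linearly presented}. The ideal has a \emph{linear resolution} if it is linear for $n-1$ steps, that is, if $\reg I=d$.

In general linearity does not pass to powers. Terai observed that for $\chara K\ne2$ the ideal
\begin{equation}\label{eq:Te}
\big(x_ix_jx_l:\ ijl\in\{124,126,134,135,156,235,236,245,346,456\}\big)
\end{equation}
has a linear resolution and its square does not. Examples valid over every field were given by Sturmfels \cite{St}, and by Conca and Herzog \cite{CH}, whose example is
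\begin{equation}\label{eq:Co}
(x_1^2x_3,\ x_1x_2x_4,\ x_2^2x_3,\ x_1^2x_2,\ x_1x_2^2).
\end{equation}

Positive results therefore need a restriction on $I$. One may restrict the degree. Building on \cite{HHZ}, Ficarra and Moradi \cite{FM} showed that a linear resolution passes to all powers for every squarefree monomial ideal generated in degree $d$ exactly when $d\le2$ or $d\ge n-2$. For edge ideals, a linear presentation already forces all large powers to have linear resolutions. This is the Nevo--Peeva conjecture, proved by Dupont Garc\'ia \cite{DG} and H\`a \cite{Ha}.

To allow arbitrary forms of arbitrary degree, one restricts the dimension instead. If $\dim S/I\le1$, a linear resolution passes to all powers \cite{Cha,GGP}. Eisenbud, Huneke and Ulrich proposed that for primary ideals even partial linearity is inherited, and accumulates. (We follow the numbering of the arXiv version of \cite{EHU}.)

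\begin{Conjecture}[{\cite[Conjecture 1.5]{EHU}}]\label{Conj1}
If $I$ is $\m$-primary and linear for $s$ steps, then $I^k$ is linear for $sk$ steps. In particular, $I^k$ is a power of $\m$ when $sk\ge n-1$.
\end{Conjecture}

They pointed out that it was not even known whether the powers of a linearly presented primary ideal are linearly presented. A companion conjecture concerns the torsion module
$$
\A_k(I)\ =\ \ker(\Sym_kI\rightarrow I^k).
$$

\begin{Conjecture}[Eisenbud--Ulrich, {\cite[Conjecture 1.6]{EHU}}]\label{Conj2}
Let $I$ be a linearly presented ideal generated in degree $d$ such that all $\A_k(I)$ have finite length.
\begin{enumerate}
\item[\textup{(i)}] $\A_k(I)$ is generated in degree $kd$.
\item[\textup{(ii)}] If $I$ has a linear resolution, then $\m\A_k(I)=0$.
\end{enumerate}
\end{Conjecture}

The last assertion of Conjecture \ref{Conj1} was proved in \cite{EHU} for monomial ideals and for $2s\ge n-1$. After the partial results \cite{Y1,Y2}, Yang \cite{Y3} obtained the following.

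\begin{TheoremAlph}[Yang]\label{ThmA}
Let $\chara K=0$, and let $I$ be an $\m$-primary ideal generated in degree $d$ and linear for $s$ steps. Then $I^k=\m^{kd}$ whenever $sk\ge n-1$.
\end{TheoremAlph}

This leaves two questions.

\begin{Question}\label{Q1}
Does Theorem \ref{ThmA} have an analogue for ideals that define nonempty projective schemes?
\end{Question}

\begin{Question}\label{Q2}
Is Conjecture \ref{Conj1} true when $sk<n-1$? Is Conjecture \ref{Conj2} true?
\end{Question}

Our answer to Question \ref{Q1} is that the same threshold works for points and for curves.

\begin{TheoremAlph}\label{ThmB}
Let $\chara K=0$, and let $I\subset S$ be linear for $s\ge1$ steps. Assume that one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] $\dim S/I\le1$.
\item[\textup{(b)}] $\dim S/I=2$, $s\ge2$, and $I_\p$ is a complete intersection for all primes $\p\supset I$ with $\dim S/\p=2$ \textup{(}as happens when $I$ is radical\textup{)}.
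\end{enumerate}
Then $I^k$ has a linear resolution whenever $sk\ge n-1$.
\end{TheoremAlph}

The ideal (\ref{eq:Co}) has dimension two, so the local hypothesis in (b) is needed. The ideal (\ref{eq:Te}) is radical of dimension three, so the theorem does not extend to reduced surfaces. The case $k=2$ of (a) is \cite[Theorem 1.3]{EHU}. Our proof does not use Theorem \ref{ThmA} and recovers it.

We bound local cohomology by means of a complex that is not exact but whose homology has small support. This method goes back to \cite{GLP}, and is applied in \cite{EHU} to the tensor product of two resolutions. For powers of ideals of higher dimension it was used by Chardin \cite{Chr} and, with Schur complexes, by Ein, H\`a and Lazarsfeld \cite{EHL}. In Section \ref{sec2} we adapt it so that only the first $s$ steps of the resolution enter the bound.

Turning to Question \ref{Q2}, we show that Conjecture \ref{Conj1} fails for every triple $(n,s,k)$ with $k\ge2$ and $sk<n-1$.

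\begin{TheoremAlph}\label{ThmC}
Let $K$ be any field, $s\ge1$ and $n\ge2s+2$. There is an $\m$-primary ideal $I\subset S$, linear for $s$ steps, such that $I^k$ is not linear for $sk$ steps for any $k\ge2$ with $sk<n-1$.
\end{TheoremAlph}

The proof also refutes the equivalent inequality \cite[Conjecture 1.4(a)]{EHU}. One might hope that the powers retain at least some linearity. They need not, and Conjecture \ref{Conj2} fails as well.

\begin{TheoremAlph}\label{ThmD}
\textup{(a)} Let $K$ be any field, $s\ge1$, $k\ge2$ and $n\ge2k(s+2)$. There is an $\m$-primary monomial ideal $I\subset S$, generated in degree $d=2s+3$ and linear for $s$ steps, such that $I^k$ is not linearly presented and $\A_k(I)$ is not generated in degree $kd$.

\textup{(b)} Let $\chara K\ne2$ and $n=5$. There is an ideal $I\subset S$ with a linear resolution such that all $\A_k(I)$ have finite length and $\m\A_2(I)\ne0$.
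\end{TheoremAlph}

What survives of Conjecture \ref{Conj2} is asymptotic. For primary ideals in characteristic zero, both of its conclusions hold once $sk\ge n$ (Corollary \ref{Cor:torsion}).

Theorems \ref{ThmB} and \ref{ThmC} together determine the exact range of Conjecture \ref{Conj1}.

\begin{TheoremAlph}\label{ThmE}
Let $\chara K=0$, $s\ge1$ and $k\ge2$. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] For every $\m$-primary ideal $I\subset S$ linear for $s$ steps, $I^k$ is linear for $sk$ steps.
\item[\textup{(b)}] For every ideal $I\subset S$ linear for $s$ steps with $\dim S/I\le1$, $I^k$ has a linear resolution.
\item[\textup{(c)}] $sk\ge n-1$.
\end{enumerate}
\end{TheoremAlph}

Indeed, (c) $\Rightarrow$ (b) is Theorem \ref{ThmB}, (b) $\Rightarrow$ (a) is clear, and (a) $\Rightarrow$ (c) follows from Theorem \ref{ThmC}.

We do not know whether $s=1$ suffices in Theorem \ref{ThmB}(b), and we do not address part (b) of \cite[Conjecture 1.4]{EHU}.

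\section{Exterior powers of a resolution and local cohomology}\label{sec2}

In this section $\chara K=0$. We prove a vanishing theorem for the symmetric powers of the resolution of a partially linear ideal of any dimension.

Complexes are bounded, consist of finitely generated graded $S$-modules, and are indexed homologically, with $X[r]_q=X_{q-r}$. We write
$$
\tau_{>r}X\rightarrow X\rightarrow\tau_{\le r}X\rightarrow(\tau_{>r}X)[1]
$$
for the functorial exact triangle that separates the homology of $X$ in degrees $>r$ from that in degrees $\le r$. Let $H^j_\m(X)$ denote local hypercohomology. Its two spectral sequences give the following.
\begin{enumerate}
\item[(V1)] If $H^{j+q}_\m(H_q(X))=0$ for all $q$, then $H^j_\m(X)=0$.
\item[(V2)] If $X$ consists of free modules, then $H^j_\m(X)$ is a subquotient of $H^n_\m(X_{n-j})$. So if $X_{n-j}$ is generated in degrees $\le b$, then $H^j_\m(X)_a=0$ for $a>b-n$.
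\end{enumerate}

The symmetric group acts on $X^{\otimes i}$ with the usual signs. We denote by $\Sym^iX$ and $\bigwedge^iX$ the direct summands on which it acts trivially and by the sign character. Recall that $\bigwedge^i(X[1])\cong(\Sym^iX)[i]$.

Fix an ideal $I$ generated in degree $d$ and linear for $s\ge1$ steps, and put $\delta=\dim S/I$. Let $\FF$ and $\GG$ be the minimal free resolutions of $S/I$ and of $I$. Let
$$
\LL:\quad 0\rightarrow\FF_{s+1}\rightarrow\cdots\rightarrow\FF_1\rightarrow\FF_0=S\rightarrow0
$$
be the initial subcomplex of $\FF$. For $1\le q\le s+1$ the module $\LL_q$ is generated in degree $d-1+q$. Hence
\begin{equation}\label{eq:deg}
(\LL^{\otimes k})_q\ \text{ is generated in degrees}\ \le k(d-1)+q.
\end{equation}
We set
$$
T_i=\Sym^i\GG,\qquad Q_i=\big({\textstyle\bigwedge^i}\FF\big)[1-i],\qquad Q_i'=\big({\textstyle\bigwedge^i}\LL\big)[1-i].
$$
Thus $T_0=S$, $H_0(T_i)=\Sym_iI$, and $Q'_i$ is a subcomplex of $Q_i$.

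\begin{Lemma}\label{Lem:Q}
Let $i\ge1$.
\begin{enumerate}
\item[\textup{(a)}] There is an exact sequence $0\rightarrow T_{i-1}\rightarrow Q_i\rightarrow T_i[1]\rightarrow0$.
\item[\textup{(b)}] The map $H_q(Q_i')\rightarrow H_q(Q_i)$ is bijective for $q<s$ and surjective for $q=s$.
\item[\textup{(c)}] The following modules have dimension at most $\delta$: $H_q(\FF^{\otimes i})$ for all $q$, $H_q(\LL^{\otimes i})$ for $q\ne i(s+1)$, and $H_q(T_i)$ for $q\ne0$.
\item[\textup{(d)}] For every $k\ge i$, the inclusion $Q_i'\rightarrow Q_i$ factors, up to homotopy, through $\LL^{\otimes k}[1-i]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The sequence $0\rightarrow S\rightarrow\FF\rightarrow\GG[1]\rightarrow0$ is termwise split, and $\bigwedge^2S=0$. It therefore induces an exact sequence
$$
0\rightarrow{\textstyle\bigwedge^{i-1}}(\GG[1])\rightarrow{\textstyle\bigwedge^i}\FF\rightarrow{\textstyle\bigwedge^i}(\GG[1])\rightarrow0.
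$$
Shifting by $1-i$ gives (a).

(b) As $\FF_0$ has rank one, a summand $\FF_{q_1}\otimes\dots\otimes\FF_{q_i}$ contributes to $\bigwedge^i\FF$ only if at most one $q_l$ is zero. If moreover some $q_l\ge s+2$, then $\sum q_l\ge s+i$, and the contribution lies in homological degree at least $s+1$ of $Q_i$. So $Q_i'$ and $Q_i$ agree in homological degrees $\le s$.

(c) Let $\p$ be a prime not containing $I$. Then $\FF_\p$ is split exact. Hence $\LL_\p$ is homotopy equivalent to a free module placed in degree $s+1$, and $\GG_\p$ is homotopy equivalent to $S_\p$. Taking tensor powers, we see that the listed modules vanish at $\p$.

(d) Choose a chain map $\mu:\FF\otimes\FF\rightarrow\FF$ lifting $S/I\otimes S/I\rightarrow S/I$. The map $u\mapsto\mu(u\otimes1)$ lifts the identity of $S/I$, so it is homotopic to the identity of $\FF$. Applying $\mu$ repeatedly to the last two factors, we obtain a map $\rho:\FF^{\otimes k}\rightarrow\FF^{\otimes i}$ that is a homotopy left inverse of $u\mapsto u\otimes1\otimes\dots\otimes1$. The composition
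$$
{\textstyle\bigwedge^i}\LL\rightarrow\LL^{\otimes i}\rightarrow\LL^{\otimes k}\rightarrow\FF^{\otimes k}\xrightarrow{\ \rho\ }\FF^{\otimes i}\rightarrow{\textstyle\bigwedge^i}\FF
$$
is then homotopic to the inclusion.
\end{proof}

The point of (d) is that the extra tensor factors push the only homology with large support into high homological degree, where it cannot affect local cohomology.

\begin{Theorem}\label{Thm:vanishing}
Let $c\ge0$ and $k\ge1$ be integers with $s\ge\delta+c$ and $sk\ge n-1+c$. Then
$$
H^j_\m(T_k)_a=0\qquad\text{whenever}\quad j\ge1-c\quad\text{and}\quad a+j>kd.
$$
\end{Theorem}
\begin{proof}
We claim that for $1\le i\le k$,
\begin{equation}\label{eq:claim}
H^j_\m(Q_i)_a=0\qquad\text{whenever}\quad j\ge-c\quad\text{and}\quad a+j\ge kd.
\end{equation}
Fix such $i$, $j$ and $a$. Put $r=\delta+c$, $\tau=\tau_{\le r}$ and $P=\LL^{\otimes k}[1-i]$. Note that $r\le s$, and that $j+q>\delta$ for all $q>r$.

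\smallskip
\textbf{Step 1.} \emph{The map $H^j_\m(Q_i)\rightarrow H^j_\m(\tau Q_i)$ is injective.} By Lemma \ref{Lem:Q}(c), all homology modules of $Q_i$ have dimension at most $\delta$. So $H^j_\m(\tau_{>r}Q_i)=0$ by (V1).

\smallskip
\textbf{Step 2.} \emph{The map $H^j_\m(\tau Q'_i)\rightarrow H^j_\m(\tau Q_i)$ is surjective.} By Lemma \ref{Lem:Q}(b), the cone of $\tau Q_i'\rightarrow\tau Q_i$ has homology only in degree $r+1$, and this homology is a submodule $W$ of $H_r(Q_i')$. The latter is a summand of $H_{r+i-1}(\LL^{\otimes i})$, and $r+i-1<i(s+1)$. Hence $\dim W\le\delta$, and $H^{j+r+1}_\m(W)=0$.

\smallskip
\textbf{Step 3.} \emph{The map $H^j_\m(P)\rightarrow H^j_\m(\tau P)$ is surjective.} By (V1) it suffices to show that $H^{j+1+q}_\m(H_q(P))=0$ for all $q>r$. If $q\ne k(s+1)-i+1$, this holds because $\dim H_q(P)\le\delta$. If $q=k(s+1)-i+1$, then $q\ge sk+1\ge n+c$, so $j+1+q>n$.

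\smallskip
\textbf{Step 4.} \emph{We have $H^j_\m(P)_a=0$.} By (\ref{eq:deg}), the module $P_{n-j}=(\LL^{\otimes k})_{n-j+i-1}$ is generated in degrees at most
$$
k(d-1)+n-j+i-1\ \le\ kd+n-j-1.
$$
Since $a>kd-j-1$, (V2) applies.

\smallskip
By Steps 3 and 4, $H^j_\m(\tau P)_a=0$. By Lemma \ref{Lem:Q}(d), the surjection of Step 2 factors through $H^j_\m(\tau P)$. Thus $H^j_\m(\tau Q_i)_a=0$, and Step 1 gives (\ref{eq:claim}).

Now let $j\ge1-c$ and $a+j>kd$. Lemma \ref{Lem:Q}(a) yields exact sequences
$$
H^{j-1}_\m(Q_i)_a\rightarrow H^j_\m(T_i)_a\rightarrow H^j_\m(T_{i-1})_a\qquad(1\le i\le k),
$$
whose first terms vanish by (\ref{eq:claim}). So $H^j_\m(T_k)_a$ embeds in $H^j_\m(S)_a$, which is zero because $a+j>0$.
\end{proof}

\section{Proof of Theorem \ref{ThmB}}

We keep the notation of Section \ref{sec2}.

\begin{proof}[Proof of Theorem \ref{ThmB}]
In both cases $\delta\le2$ and $s\ge\delta$, so Theorem \ref{Thm:vanishing} applies with $c=0$. Complete the map $T_k\rightarrow\Sym_kI\rightarrow I^k$ to an exact triangle
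$$
Z\rightarrow T_k\rightarrow I^k\rightarrow Z[1].
$$
Then $H_0(Z)=\A_k(I)$, $H_q(Z)=H_q(T_k)$ for $q\ge1$, and $H_q(Z)=0$ for $q<0$.

The module $\A_k(I)$ vanishes at every prime where $I$ is the unit ideal or a complete intersection. Hence $\dim H_0(Z)\le1$ in both cases. For $q\ge1$, Lemma \ref{Lem:Q}(c) gives $\dim H_q(Z)\le2$. By (V1), $H^{j+1}_\m(Z)=0$ for all $j\ge1$.

Therefore $H^j_\m(I^k)$ is a quotient of $H^j_\m(T_k)$ for $j\ge1$, and it vanishes in degrees $a>kd-j$. Since $H^0_\m(I^k)=0$, we conclude that $\reg I^k\le kd$.
\end{proof}

The case $c=1$ of Theorem \ref{Thm:vanishing} controls the torsion. For $2s\ge n$, the next statement is proved in \cite[Section 9]{EHU}.

\begin{Corollary}\label{Cor:torsion}
Let $\chara K=0$, and let $I$ be an $\m$-primary ideal generated in degree $d$ and linear for $s$ steps. If $sk\ge n$, then $\A_k(I)$ is concentrated in degree $kd$.
\end{Corollary}
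\begin{proof}
Here $\delta=0$ and $\A_k(I)=H^0_\m(H_0(T_k))$. By Lemma \ref{Lem:Q}(c) and (V1), we have $H^1_\m(\tau_{>0}T_k)=0$. So $\A_k(I)$ is a quotient of $H^0_\m(T_k)$, which vanishes in degrees $>kd$ by Theorem \ref{Thm:vanishing} with $c=1$. Finally, $\Sym_kI$ is zero in degrees $<kd$.
\end{proof}

If a nondegenerate projective scheme has Green's property $N_p$, then its ideal is generated by quadrics and linear for $p-1$ steps. So Theorem \ref{ThmB} has geometric consequences.

\begin{Corollary}
Let $X\subset\mathbb{P}^r_{\mathbb{C}}$ be nondegenerate, with property $N_p$. Suppose that $X$ is finite and $p\ge2$, or that $X$ is a reduced curve and $p\ge3$. Then $I_X^k$ has a linear resolution for all $k\ge r/(p-1)$. In particular, if $X$ is a general canonical curve of genus $g\ge15$, then $I_X^k$ has a linear resolution for all $k\ge3$.
\end{Corollary}
\begin{proof}
The first assertion is Theorem \ref{ThmB} with $n=r+1$ and $s=p-1$. By Voisin's theorems \cite{V1,V2}, a general canonical curve has property $N_p$ for $p=\lfloor(g-3)/2\rfloor$. For $g\ge15$ we have $3(p-1)\ge g-1=r$.
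\end{proof}

\section{Proofs of Theorems \ref{ThmC} and \ref{ThmD}}

From now on $K$ is arbitrary. We obtain partially linear ideals by truncation, as in \cite[Proposition 1.7]{EHU}.

\begin{Lemma}\label{Lem:trunc}
Let $J$ be a graded ideal and $d$ an integer. Then
$$
\Tor_j(J_{\ge d},K)_a\cong\Tor_j(J,K)_a\qquad\text{for all } a>d+j.
$$
In particular, $J_{\ge d}$ is linear for $s$ steps if $t_j(J)\le d+j$ for $0\le j\le s$.
\end{Lemma}
\begin{proof}
The module $J/J_{\ge d}$ vanishes in degrees $\ge d$, so $t_i(J/J_{\ge d})\le d-1+i$ for all $i$. Now use the long exact sequence of $\Tor$.
\end{proof}

\begin{Lemma}\label{Lem:split}
Let $A$ be an ideal, $f$ a nonzerodivisor modulo $A$, and $B=A+(f)$. Then $A/(A^2+fA)$ is a direct summand of $B/B^2$.
\end{Lemma}
\begin{proof}
Since $A\cap(f)=fA$, we have $B/fA=A/fA\oplus(f)/fA$. The submodule $B^2/fA$ is the direct sum of the images of $A^2$ and of $(f^2)$.
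\end{proof}

Theorem \ref{ThmC} comes from a single ideal in three variables. Put $R=K[x,y,z]$ and
$$
H\ =\ I_2\begin{pmatrix}x&y&z\\ y^3&z^3&x^3\end{pmatrix},\qquad J_3\ =\ H+(x^4).
$$

\begin{Proposition}\label{Prop:base}
The ideal $J_3$ is primary to $(x,y,z)$. It satisfies $t_j(R/J_3)\le4j$ for all $j$, and $t_2(J_3/J_3^2)\ge13$.
\end{Proposition}
\begin{proof}
In this proof $\m=(x,y,z)$. The ideal $H+(x)$ contains $y^4$ and $z^4$, so it is $\m$-primary and $H$ has height two. By the Hilbert--Burch theorem, $H$ has the resolution
$$
0\rightarrow R(-5)\oplus R(-7)\rightarrow R(-4)^3\rightarrow H\rightarrow0.
$$
Thus $R/H$ is Cohen--Macaulay of dimension one, and $x$ is a nonzerodivisor on it. Tensoring the resolution of $R/H$ with the Koszul complex of $x^4$ gives $t_j(R/J_3)\le4j$.

The symmetric algebra of $H$ is the quotient of $R[X,Y,Z]$ by the two forms
$$
xX+yY+zZ\qquad\text{and}\qquad y^3X+z^3Y+x^3Z.
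$$
The first is irreducible and does not divide the second, so they form a regular sequence. The part of their Koszul complex of degree two in $X,Y,Z$ is a resolution
\begin{equation}\label{eq:sym2}
0\rightarrow R(-12)\rightarrow R(-9)^3\oplus R(-11)^3\rightarrow R(-8)^6\rightarrow\Sym_2H\rightarrow0.
\end{equation}
The entries of the leftmost map are, up to sign, $x,y,z,x^3,y^3,z^3$.

At a prime $\p\ne\m$, one of $x,y,z$ is a unit. So $H_\p$ is generated by two elements, and is a complete intersection or the unit ideal. Hence $\A_2(H)$ has finite length. By (\ref{eq:sym2}), $\Sym_2H$ has positive depth, and so $\Sym_2H=H^2$. Dualizing (\ref{eq:sym2}) now gives $\Ext^3_R(R/H^2,R)\cong K(12)$. By local duality, $H^0_\m(R/H^2)\cong K(-9)$.

Put $N=H/H^2$. Since $H^0_\m(R/H)=0$, we have $H^0_\m(N)\cong K(-9)$. The module $(0:_Nx^4)$ contains $H^0_\m(N)$. It is killed by $J_3$, so it has finite length and equals $H^0_\m(N)$. We get exact sequences
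\begin{gather*}
0\rightarrow K(-13)\rightarrow N(-4)\rightarrow x^4N\rightarrow0,\\
0\rightarrow x^4N\rightarrow N\rightarrow N/x^4N\rightarrow0.
\end{gather*}
As $N(-4)$ is generated in degree $8$, the first shows that $\Tor_1(x^4N,K)_{13}\ne0$. As $t_1(N)\le\max\{t_1(H),t_0(H^2)\}=8$, the second then shows that $\Tor_2(N/x^4N,K)_{13}\ne0$. By Lemma \ref{Lem:split}, $N/x^4N$ is a direct summand of $J_3/J_3^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $S_m=K[x_1,\dots,x_m]$, and identify $S_3$ with $R$. For $m\ge4$ define
$$
J_m\ =\ J_{m-1}S_m+(x_m^4).
$$
This ideal is generated by quartics and is primary to $(x_1,\dots,x_m)$. We claim that
\begin{align}
t_j(S_m/J_m)&\le4j&&\text{for all }j,\label{eq:up}\\
t_q(J_m/J_m^2)&\ge4q+5&&\text{for }2\le q\le m-1.\label{eq:low}
\end{align}
For $m=3$ this is Proposition \ref{Prop:base}. Let $m\ge4$. For any graded $S_{m-1}$-module $M$ we have
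$$
t_q\big(M\otimes_KK[x_m]/(x_m^4)\big)\ =\ \max\{t_q(M),\ t_{q-1}(M)+4\}.
$$
Taking $M=S_{m-1}/J_{m-1}$ gives (\ref{eq:up}) by induction. Taking $M=J_{m-1}/J_{m-1}^2$ and using Lemma \ref{Lem:split} gives (\ref{eq:low}).

Now put $J=J_n\subset S$, and let $k\ge2$. As an $S_{n-1}$-module,
$$
J^k\ =\ \bigoplus_{i\ge0}\,x_n^i\,J_{n-1}^{\,k-\lfloor i/4\rfloor},
$$
where a power with exponent $\le0$ means $S_{n-1}$. The component of $J^k/x_nJ^k$ of degree $4(k-1)$ in $x_n$ is therefore $(J_{n-1}/J_{n-1}^2)(-4(k-1))$, and it is a direct summand. The graded Betti numbers of $J^k$ over $S$ equal those of $J^k/x_nJ^k$ over $S_{n-1}$. Hence (\ref{eq:low}) yields
\begin{equation}\label{eq:power}
t_q(J^k)\ \ge\ 4(q+k)+1\qquad\text{for }2\le q\le n-2.
\end{equation}

Let $d=3s+4$ and $I=\m^{3s}J=J_{\ge d}$. By (\ref{eq:up}), $t_j(J)\le4j+4\le d+j$ for $j\le s$. So $I$ is linear for $s$ steps, by Lemma \ref{Lem:trunc}. Suppose that $sk\le n-2$. Then (\ref{eq:power}) gives
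$$
t_{sk}(J^k)\ \ge\ 4(sk+k)+1\ =\ kd+sk+1.
$$
Since $I^k=(J^k)_{\ge kd}$, Lemma \ref{Lem:trunc} shows that $t_{sk}(I^k)>kd+sk$.
\end{proof}

For Theorem \ref{ThmD}(a) we use the following criterion \cite[Proposition 2.2]{DE}. A monomial ideal generated in one degree is linearly presented if and only if any two generators $u,v$ are joined by a sequence of generators dividing $\operatorname{lcm}(u,v)$, in which each term is obtained from the previous one by replacing one variable with another. Our construction adapts the idea behind (\ref{eq:Co}), in which a few monomials are adjoined just below a power of a prime ideal.

\begin{proof}[Proof of Theorem \ref{ThmD}\textup{(a)}]
Call $2k$ of the variables $z_1,\dots,z_{2k}$, with indices read modulo $2k$, and let $Y$ be the set of the remaining variables. Since $n\ge2k(s+2)$, we can choose disjoint subsets $Y_1,\dots,Y_{2k}$ of $Y$, each of size $s+1$. Put
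\begin{gather*}
u_i=z_iz_{i+1}\prod_{y\in Y_i}y,\qquad A=(z_1,\dots,z_{2k})^3+(x_1^2,\dots,x_n^2),\\
J=A+(u_1,\dots,u_{2k}),\qquad I=J_{\ge d},\qquad d=2s+3.
\end{gather*}

We first show that $I$ is linear for $s$ steps. The ring $S/A$ is the tensor product of an Artinian quotient of $K[z_1,\dots,z_{2k}]$ with top degree $2$ and a complete intersection of quadrics in the variables $Y$. Hence $t_j(A)\le2j+3$ for all $j$. Moreover,
$$
A:u_i\ =\ (z_1,\dots,z_{2k})+(Y_i)+(y^2:\ y\in Y\setminus Y_i).
$$
The monomials $z_iz_{i+1}$ are distinct, so $J/A$ is the direct sum of the modules $(S/(A:u_i))(-s-3)$. Each $A:u_i$ is a complete intersection of linear forms and quadrics, and thus $t_j(J/A)\le s+3+2j$. Altogether $t_j(J)\le s+3+2j\le d+j$ for $j\le s$, and Lemma \ref{Lem:trunc} applies.

Next let $w$ be a squarefree generator of $I^k$. It is a product of $k$ pairwise coprime squarefree monomials of $J$, each of degree $d$. Every such factor involves at least two of the $2k$ variables $z_i$, and hence exactly two. So every factor is a multiple of some $u_i$, and the corresponding pairs $\{i,i+1\}$ form a perfect matching of a $2k$-cycle. Consequently $w$ is divisible by
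$$
U=u_1u_3\cdots u_{2k-1}\qquad\text{or by}\qquad U'=u_2u_4\cdots u_{2k}.
$$
Both cases occur: multiply each $u_i$ in the product by $s$ variables from $Y_{i+1}$.

Let $\nu(w)$ be the number of variables of $Y_1\cup Y_3\cup\dots\cup Y_{2k-1}$ that divide $w$. If $U$ divides $w$, then $\nu(w)=k(s+1)$. If $U'$ divides $w$, then $\nu(w)\le kd-\deg U'=ks$. These values differ by at least $k\ge2$, whereas replacing one variable with another changes $\nu$ by at most one. So no sequence as in the criterion joins a squarefree multiple of $U$ to a squarefree multiple of $U'$. Hence $I^k$ is not linearly presented.

Finally, $I$ is linearly presented, so $\Sym_kI$ has generators of degree $kd$ and relations of degree $kd+1$. If $\A_k(I)$ were generated in degree $kd$, then $I^k=\Sym_kI/\A_k(I)$ would be linearly presented, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}\textup{(b)}]
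Let $J\subset P=K[x_1,\dots,x_6]$ be the ideal (\ref{eq:Te}). It is radical of height three, and it has a linear resolution because $\chara K\ne2$. Two properties can be read off from the list of triples.
\begin{enumerate}
\item[(1)] No two triples are disjoint.
\item[(2)] For each $i$, the pairs $\{j,l\}$ with $x_ix_jx_l\in J$ are the edges of a $5$-cycle $C_i$ on the other five indices.
\end{enumerate}
The form $\ell=x_1+\dots+x_6$ is a nonzerodivisor on $P/J$. Let $S=P/(\ell)$ and $I=JS$. Then $I\cong J/\ell J$ has height three and a linear resolution.

Let $\p$ be a prime containing $J+(\ell)$, other than $(x_1,\dots,x_6)$. At least two variables $x_i,x_j$ lie outside $\p$. Let $a,b$ be the neighbours of $j$ in $C_i$, and let $a',b'$ be the two remaining vertices, which are adjacent in $C_i$. Then $x_a$, $x_b$ and $x_{a'}x_{b'}$ belong to $J_\p$. A triple avoiding $a$ and $b$ cannot contain both $i$ and $j$, so it contains $a'$ and $b'$. Thus $J_\p=(x_a,x_b,x_{a'}x_{b'})$. It follows that $I$ is locally a complete intersection away from $\m$, and all $\A_k(I)$ have finite length.

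The map $\Sym_2I\rightarrow I^2$ factors through the surjection $\Sym_2I\rightarrow J^2/\ell J^2$. So $\A_2(I)$ maps onto
$$
\big(J^2\cap(\ell)\big)/\ell J^2\ \cong\ \big((J^2:\ell)/J^2\big)(-1).
$$
It suffices to show that $\m$ does not kill this module. Put $\pi=x_1\cdots x_6$. By (1), $\pi\notin J^2$. For $i\ne j$, deleting $j$ from $C_i$ leaves a path on four vertices, which has a perfect matching. Hence $x_i\pi/x_j\in J^2$. For $g=\pi/x_1-\pi/x_2$ we obtain
$$
\ell g\equiv\pi-\pi=0\qquad\text{and}\qquad x_1g\equiv\pi\not\equiv0\pmod{J^2}.
$$
Therefore $\m\A_2(I)\ne0$.
\end{proof}

We close by identifying the polynomial rings in which Conjecture \ref{Conj1} is true.

\begin{Corollary}
Over any field, Conjecture \ref{Conj1} holds in $K[x_1,\dots,x_n]$ for all $s,k\ge1$ if and only if $n\le3$. In $K[x,y,z,w]$, the primary ideal
$$
I\ =\ (x,y,z,w)^3\cdot(x^4,\ y^3z,\ xz^3-y^4,\ x^3y-z^4,\ w^4)
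$$
is linearly presented, and $I^2$ is not linear for two steps.
\end{Corollary}
\begin{proof}
Let $n\le3$, and let $I$ be $\m$-primary, linearly presented and generated in degree $d$. By \cite[Theorem 1.3]{EHU}, $I^2=\m^{2d}$. Hence $I\supset\m^{2d}$, and $I^k=\m^{kd}$ for all $k\ge2$. For $n\ge4$, apply Theorem \ref{ThmC} with $s=1$ and $k=2$. The displayed ideal is the one constructed there for $n=4$.
\end{proof}

\end{document}
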